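\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{{\bf 1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\Large\bf Quantum Galois Theory without Rationality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
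Let $V$ be a simple vertex operator algebra with convergent character and $G$ a compact Lie group of automorphisms. It is proved that $[V^H:V^G]=[G:H]$ for every closed subgroup $H$. The multiplicity space of an irreducible $G$-module $W$ is shown to have quantum dimension $\dim W$ whenever $G$ is finite or $V$ is $C_2$-cofinite. This proves a conjecture of Dong, Jiao and Xu. The same formula is obtained for a large class of self-dual algebras, and an example shows that it fails for some simple vertex operator algebras when $G$ is a circle.
\end{abstract}

\section{Introduction}

A finite group $G$ of automorphisms of a field $E$ determines an extension $E\supset E^G$ of degree $|G|$, and no hypothesis on $E$ is needed for this. The purpose of this paper is to establish the corresponding fact for simple vertex operator algebras in the same generality, and to study what happens when the group is compact.

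Let $V$ be a simple vertex operator algebra and $G$ a compact Lie group of automorphisms. Then $V=\bigoplus_{\chi\in\Irr(G)}W_\chi\otimes V_\chi$, where the $W_\chi$ are the irreducible $G$-modules and the $V_\chi$ are irreducible $V^G$-modules \cite{DLM}. For finite $G$, the subalgebras between $V^G$ and $V$ correspond to the subgroups of $G$ \cite{DM}, \cite{HMT}. Dong, Jiao and Xu \cite{DJX} defined the degree $[V:U]$ as the quantum dimension $\qdim_UV=\lim_{q\to1^-}\ch_qV/\ch_qU$. They proved for finite $G$ that
\begin{equation}\label{main}
\qdim_{V^G}V_\chi=\dim W_\chi ,
\end{equation}
and hence that $[V:V^G]=|G|$. Their theorem assumes that $V$ is $C_2$-cofinite and $g$-rational for all $g\in G$, and that all irreducible twisted modules other than $V$ have positive conformal weight. They conjectured that \eqref{main} holds for every compact Lie group when $V$ is rational and $C_2$-cofinite \cite[Conjecture 6.7]{DJX}.

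Much has been learned since. Dong, Ren and Xu \cite{DRX} extended \eqref{main} to the $V^G$-submodules of twisted modules, for finite $G$ with $V^G$ regular and under the same positivity assumption. The regularity of $V^G$ for regular $V$ of CFT type and finite $G$ is now known, through work of Miyamoto, Carnahan, McRae, Riesen, Sun and Yang \cite{Mi}, \cite{CM}, \cite{Mc2}, \cite{R}, \cite{SY}. But the limit is still read off from the $S$-matrix, and this is the step that uses positivity. McRae \cite{Mc1} proved that the $V_\chi$ form a tensor category equivalent to that of the $G$-modules whenever they lie in a suitable braided tensor category, and a Galois correspondence in modular categories is given in \cite{DNRX}. These results concern categorical dimensions rather than limits of characters. Asymptotics for individual homogeneous subspaces are known for the moonshine module and certain other algebras \cite{DGO}, \cite{AB}, and related formulas have been derived in physics \cite{HO}, \cite{KLO}.

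For finite groups we remove all of these hypotheses. We prove \eqref{main} and the formula of \cite{DRX} assuming only that $V$ is simple and that the characters converge for $0<q<1$, which is needed for the quantum dimensions to be defined. In the same generality we prove that $[V^H:V^G]=[G:H]$ for every compact Lie group $G$ and every closed subgroup $H$.

For compact groups we prove \eqref{main} for every simple $C_2$-cofinite $V$. This settles the conjecture, and rationality is not used. We also prove \eqref{main} when $V$ is self-dual of CFT type with $\log\dim V_n=O(\sqrt n)$, a bound that holds as soon as $V$ is strongly finitely generated. One would like to have \eqref{main} for all simple $V$ with convergent character, as in the finite case. We show that this is false by constructing a counterexample in which $G$ is a circle.

The last remark of \cite{DJX} raises the question whether the two classical definitions of a Galois extension, by fixed points and by degree, agree for vertex operator algebras. We show that they do when $V$ is simple and self-dual of CFT type with convergent character. The reason is that every proper subalgebra then has degree at least $2$.

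The main tool is an inequality of Cauchy--Schwarz type between the characters of multiplicity spaces. We choose fields whose product begins with the vacuum, as is also done in \cite{R}. The Jacobi identity then gives an inequality with a poor constant. On $V^{\otimes k}$ this constant grows only linearly in $k$, apart from a power of $q$, so the familiar tensor power trick removes it. Modular invariance and tensor categories play no role.

The paper is organized as follows. Section 2 fixes notation and collects some consequences of simplicity. The inequality is proved in Section 3. It is applied to finite groups in Section 4 and to compact groups in Section 5, which also contains the counterexample. Section 6 is devoted to Galois theory.

\section{Preliminary}

In this section we recall quantum dimensions and the decomposition of $V$ under a compact group. We then construct the fields used in Section 3.

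\subsection{Basics}

Vertex operator algebras are as in \cite{FHL}. Thus $V=\bigoplus_{n\in\Z}V_n$, with $\dim V_n<\infty$ and $V_n=0$ for $n\ll0$. We exclude the trivial case $V=\C\1$. We say that $V$ is of \emph{CFT type} if $V_{\le0}=\C\1$, and \emph{self-dual} if it is isomorphic to its contragredient module $V'$. Here $V_{\le x}=\bigoplus_{n\le x}V_n$ for real $x$, and $P_{\le x}$ denotes the projection of $\prod_nV_n$ onto $V_{\le x}$. Subalgebras are assumed to contain the Virasoro element $\omega$.

Let $g$ be an automorphism of finite order $T$. The $g$-twisted modules we consider have the form $M=\bigoplus_{n\in\frac1T\Z}M_n$, where $\dim M_n<\infty$, $M_n=0$ for $n\ll0$, and $L(0)-n$ acts on $M_n$ as a constant independent of $n$. Put
$$Z_M(q)=\sum_n(\dim M_n)q^n .$$
We say that $M$ has \emph{convergent character} if $Z_M(q)<\infty$ for $0<q<1$. Since $Z_M$ differs from $\ch_qM$ by a fixed power of $q$, the quantum dimension of \cite{DJX} is
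$$\qdim_VM=\lim_{q\to1^-}\frac{Z_M(q)}{Z_V(q)} .$$
We allow the value $\infty$.

If $u$ is an eigenvector of $g$, its modes $u_m$ on $M$ vanish unless $m\in\mu+\Z$, for a number $\mu\in[0,1)$ determined by the eigenvalue. For $v\in V$, $p\in\Z$ and $n\in\frac1T\Z$, the Jacobi identity reads
\begin{multline}\label{jacobi}
\sum_{l\ge0}\binom{\mu}{l}(u_{p+l}v)_{\mu+n-l}\\
=\sum_{l\ge0}(-1)^l\binom pl\big(u_{\mu+p-l}v_{n+l}-(-1)^pv_{n+p-l}u_{\mu+l}\big).
\end{multline}

Throughout, $G$ is a compact Lie group of automorphisms of $V$, possibly finite, acting continuously on each $V_n$. By a $G$-module we mean a finite dimensional continuous one.

\begin{thm}[\cite{DLM}]\label{duality}
If $V$ is simple, then $V=\bigoplus_{\chi\in\Irr(G)}W_\chi\otimes V_\chi$, where the $V_\chi$ are nonzero, irreducible and pairwise inequivalent $V^G$-modules. In particular $V^G$ is simple.
\end{thm}

\begin{lem}\label{embed}
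If $V$ is simple, every $G$-module embeds in $V$.
\end{lem}
\begin{proof}
If $L(-1)u=0$, then $Y(u,z)=u_{-1}$ commutes with all vertex operators, so $u\in\C\1$ by Schur's lemma. Hence $L(-1)$ is injective on $V_\chi$ for nontrivial $\chi$. Also $\omega\neq0$ because $V\ne\C\1$, so the vectors $L(-1)^j\omega\in V^G$ are nonzero. Thus every $V_\chi$ is infinite dimensional.
\end{proof}

\subsection{Vacuum Pairs}

Let $u\in V$ and $f\in\C[z,z^{-1},(z-1)^{-1}]$. We define $u[f]_0$ and $u[f]_\infty$ by substituting $u_m$ for $z^m$ in the Laurent expansions of $f$ at $0$ and at $\infty$. We define $u[f]_1$ by substituting $u_m$ for $(z-1)^m$ in the expansion at $1$. For $a,v\in V$ and $v'\in V'$, the Jacobi identity gives
\begin{equation}\label{residue}
\langle v',Y(u[f]_1a,1)v\rangle=\langle v'\circ u[f]_\infty,Y(a,1)v\rangle-\langle v',Y(a,1)u[f]_0v\rangle .
\end{equation}

The next lemma is a form of the well known density property of simple vertex operator algebras (cf. \cite{DM}, \cite{DJ}).

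\begin{lem}\label{density}
If $V$ is simple, then for all $m,n$ the map $V\to\Hom(V_{\le n},V_{\le m})$, $a\mapsto P_{\le m}Y(a,1)$, is surjective.
\end{lem}
\begin{proof}
Let $N$ be the space of tensors $\sum_i v'_i\otimes v_i\in V'\otimes V$ such that $\sum_i\langle v_i',Y(a,1)v_i\rangle=0$ for all $a$. By duality it suffices to show that $N=0$. Given $p\in\Z$, we can choose $f$ so that $f-z^p$ vanishes at $0$, and $f$ vanishes at $\infty$, to any prescribed order. Then \eqref{residue} shows that $N$ is stable under $1\otimes u_p$ for all $u$. By the Jacobson density theorem, $N=N_1\otimes V$ for a subspace $N_1\subset V'$. Taking $a=\1$ gives $N_1=0$.
\end{proof}

\begin{de}
Let $E$ be a $G$-module and $h$ a positive integer. A \emph{vacuum pair of size $h$} for $E$ consists of $G$-maps $a:E\to V$ and $b:E^*\to V$, with images in $\bigoplus_{|n|\le h}V_n$, such that
$$P_{\le0}Y(a(e),1)b(e^*)=\langle e^*,e\rangle\1\qquad(e\in E,\ e^*\in E^*).$$
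\end{de}

\begin{lem}\label{pairs}
(1) If $V$ is simple, every $G$-module has a vacuum pair.

(2) The tensor product of $k$ vacuum pairs of size $h$ is a vacuum pair of size $kh$ for the action of $G^k$ on $V^{\otimes k}$.
\end{lem}
\begin{proof}
(1) Let $b$ be an embedding, which exists by Lemma \ref{embed}. The $G$-map $V\to\Hom(E^*,V_{\le0})$ sending $v$ to $P_{\le0}Y(v,1)b(\cdot)$ is surjective by Lemma \ref{density}. By complete reducibility it has an equivariant section over the submodule $\Hom(E^*,\C\1)=E$. This section is $a$.

(2) This holds because $Y(a(e),1)b(e^*)$ lies in $\langle e^*,e\rangle\1+\prod_{n>0}V_n$.
\end{proof}

Suppose now that $V$ is simple and self-dual of CFT type. Then $V$ has a unique invariant bilinear form with $(\1,\1)=1$. It is symmetric and nondegenerate, and distinct $V_n$ are orthogonal \cite{FHL}, \cite{L1}. By uniqueness it is preserved by all automorphisms.

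\begin{lem}\label{pairing}
If $V$ is simple and self-dual of CFT type, the pairing $V_n\times V_n\to\C\1$, $(a,u)\mapsto a_{2n-1}u$, is nondegenerate.
\end{lem}
\begin{proof}
Invariance gives $(Y(a,z)u,\1)=(-z^{-2})^n(u,e^{L(-1)/z}e^{zL(1)}a)$. Hence
$$a_{2n-1}u=(-1)^n(u,Da)\1,\qquad D=\sum_{j\ge0}\frac{L(-1)^jL(1)^j}{(j!)^2}.$$
Filter $V$ by the $sl_2$-submodules generated by the spaces $V_{\le m}$. The $m$-th factor is spanned by vectors $L(-1)^iv$ with $\wt v=m\ge0$ and $L(1)v=0$. In it we have $L(1)L(-1)^iv=i(2m+i-1)L(-1)^{i-1}v$. So every $L(-1)^jL(1)^j$ acts on $L(-1)^iv$ by a nonnegative scalar, and all eigenvalues of $D$ on $V_n$ are at least $1$.
\end{proof}

\section{An Inequality for Characters}

In this section $g\in G$ has finite order $T$, and $M$ is a $g$-twisted $V$-module with convergent character. We suppose that a compact group $K$, with a continuous homomorphism onto $G$, acts continuously on each $M_n$ and that
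$$\gamma Y_M(v,z)\gamma^{-1}=Y_M(\gamma v,z)\qquad(\gamma\in K,\ v\in V).$$
The main case is $M=V$ and $K=G$. For a $K$-module $X$ and $0<q<1$ put
$$F(X)=\sum_n\dim(X\otimes M_n)^K\,q^n .$$
This is additive in $X$, and $F(X)\le(\dim X)Z_M$.

\begin{de}
Let $E$ be a $G$-module with basis $\{e_i\}$ and dual basis $\{e^i\}$. An \emph{$E$-square} $(X,X_+,X_-)$ consists of three $K$-modules and four $K$-maps
$$\beta:E\to\Hom(X,X_+),\qquad\alpha':E^*\to\Hom(X_+,X),$$
$$\alpha:E^*\to\Hom(X,X_-),\qquad\beta':E\to\Hom(X_-,X),$$
such that $\alpha'(e^*)\beta(e)=\beta'(e)\alpha(e^*)$ for all $e,e^*$, and $\sum_i\alpha'(e^i)\beta(e_i)=\id_X$.
\end{de}

Interchanging the roles of $\alpha$ and $\beta$ gives an $E^*$-square $(X,X_-,X_+)$, which we call the \emph{mirror}. An external tensor product of squares is a square for the product group.

\begin{lem}\label{rough}
If $E$ has a vacuum pair of size $h$, then every $E$-square satisfies
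$$F(X)\le\frac{(2h+1)q^{-h-1}}{1-q^{1/T}}\big(F(X_+)+F(X_-)\big).$$
\end{lem}
\begin{proof}
Choose the $e_i$ to be eigenvectors of $g$, and let the modes of $a(e_i)$ lie in $\mu_i+\Z$ with $0\le\mu_i<1$. Let $a^{i,r}$ be the component of weight $r$ of $a(e_i)$, and $b^{j,s}$ the component of weight $s$ of $b(e^j)$, where $|r|,|s|\le h$. For $m\in\frac1T\Z$ the maps
$$A^r_m=\sum_i\alpha(e^i)\otimes a^{i,r}_m:X\otimes M\to X_-\otimes M,$$
$$B^s_m=\sum_j\beta(e_j)\otimes b^{j,s}_m:X\otimes M\to X_+\otimes M$$
commute with $K$.

Apply \eqref{jacobi} with $u=a^{i,r}$, $v=b^{j,s}$, $p=r+s-1$ and $n=-1-\mu_i$, and sum over $r$ and $s$. The vector $\sum_{r,s}a^{i,r}_{r+s-1+l}b^{j,s}$ is the component of weight $-l$ of $Y(a(e_i),1)b(e^j)$. For $l\ge0$ it equals $\delta_{l,0}\delta_{i,j}\1$. Therefore
$$\delta_{i,j}\id_M=\sum_{r,s}\sum_{l\ge0}(-1)^l\binom pl\Big(a^{i,r}_{\mu_i+p-l}\,b^{j,s}_{l-1-\mu_i}-(-1)^p\,b^{j,s}_{p-1-\mu_i-l}\,a^{i,r}_{\mu_i+l}\Big).$$
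Tensor this identity with $\alpha'(e^i)\beta(e_j)=\beta'(e_j)\alpha(e^i)$ and sum over $i$ and $j$. The left side becomes the identity of $X\otimes M$. On the right, group together the indices $i$ with the same value $\mu_i=\mu$. The first products then have $B^s_{l-1-\mu}$ as a right factor. The second products have $A^r_{\mu+l}$ as a right factor, because $a^{i,r}_{\mu+l}=0$ when $\mu_i\ne\mu$. It follows that no nonzero vector of $X\otimes M$ is killed by all $B^s_m$ with $m>-2$ and all $A^r_m$ with $m\ge0$.

These operators raise degrees by at most $h+1$. For fixed $r$ or $s$, different values of $m$ give different degrees. So together they define an injective $K$-map
$$X\otimes M_n\longrightarrow\big((X_+\oplus X_-)\otimes M_{\le n+h+1}\big)^{\oplus(2h+1)} .$$
Take the dimensions of the invariants, multiply by $q^n$, and sum over $n\in\frac1T\Z$.
\end{proof}

\begin{thm}\label{inequality}
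Let $V$ be simple and $E$ a $G$-module. There is an integer $h\geq1$, depending only on $V$, $G$ and $E$, such that every $E$-square satisfies
$$F(X)^2\le q^{-2h}F(X_+)F(X_-)\qquad(0<q<1).$$
\end{thm}
\begin{proof}
By Lemma \ref{pairs}, both $E$ and $E^*$ have vacuum pairs of some size $h$. Consider the $g^{\otimes2k}$-twisted $V^{\otimes2k}$-module $M^{\otimes2k}$ with the action of $K^{2k}$. Apply Lemma \ref{rough} to the tensor product of $k$ copies of the given square and $k$ copies of its mirror. The vacuum pair has size $2kh$, and $F$ is multiplicative for external tensor products. Hence
$$F(X)^{2k}\le\frac{2(4kh+1)q^{-2kh-1}}{1-q^{1/T}}\big(F(X_+)F(X_-)\big)^k .$$
Take $k$-th roots and let $k\to\infty$ with $q$ fixed.
\end{proof}

\begin{coro}\label{CS}
Let $V$ be simple and let $A,B,W$ be nonzero $G$-modules.

(1) There is an integer $h\geq 1$ such that, for all $K$-modules $X$ and all $0<q<1$,
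$$F(X\otimes A\otimes B)^2\le q^{-2h}F(X\otimes A\otimes A)\,F(X\otimes B\otimes B).$$

(2) There is an integer $h\geq 1$ such that $F(\C)^2\le q^{-2h}F(W)F(W^*)$ for all $0<q<1$.
\end{coro}
\begin{proof}
(1) Take $E=\Hom(A,B)$, and identify $E^*$ with $\Hom(B,A)$ by the trace. Let $\tau:X\otimes B\otimes A\to X\otimes A\otimes B$ be the flip, and put
$$\beta(e)=1\otimes e\otimes1,\qquad\alpha(e^*)=1\otimes1\otimes e^*,$$
$$\beta'(e)=\tau(1\otimes e\otimes1),\qquad\alpha'(e^*)=\tau(1\otimes1\otimes e^*).$$
Both composites equal $\tau(1\otimes e\otimes e^*)$, and $\sum_ie_i\otimes e^i$ is the flip $A\otimes B\to B\otimes A$. So $(X\otimes A\otimes B,\,X\otimes B\otimes B,\,X\otimes A\otimes A)$ is an $E$-square.

(2) The triple $(\C,W,W^*)$ is a $W$-square. Here $\beta$ and $\alpha$ are the identity maps, and $\alpha'$ and $\beta'$ are given by the natural pairing divided by $\dim W$.
\end{proof}

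\begin{ex}
Let the circle act on the lattice algebra $V_{\Z\gamma}$, where $(\gamma,\gamma)=2h$. The space of charge $\mu$ has graded dimension $F_\mu=q^{h\mu^2}/\prod_{n\ge1}(1-q^n)$, and suitable multiples of $e^{\pm\gamma}$ form a vacuum pair of size $h$. We have $F_{\mu+1}^2=q^{-2h}F_\mu F_{\mu+2}$, so Theorem \ref{inequality} can be an equality.
\end{ex}

\section{Quantum Dimensions and Finite Groups}

In this section $V$ is simple and $G$ is finite. Let $g\in G$ and let $M$ be an irreducible $g$-twisted $V$-module. We recall the following from \cite[Section 3]{DRX}. The stabilizer $G_M\subset G$ of the isomorphism class of $M$ contains $g$. A finite central extension $K$ of $G_M$ acts on $M$ as in Section 3, with its kernel acting by scalars. Let $W_\lambda$ run over the irreducible $K$-modules on which the kernel acts by the same scalars. Then
$$M=\bigoplus_\lambda W_\lambda\otimes M_\lambda,\qquad\sum_\lambda(\dim W_\lambda)^2=|G_M|,$$
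and the $M_\lambda$ are $V^G$-modules. For $M=V$ this is the decomposition in Theorem \ref{duality}.

\begin{thm}\label{finite}
If $M$ has convergent character, there is an integer $h\ge1$ such that
$$\left|\frac{Z_{M_\lambda}(q)}{Z_M(q)}-\frac{\dim W_\lambda}{|G_M|}\right|\le1-q^{2h}$$
for all $\lambda$ and all $0<q<1$.
\end{thm}
\begin{proof}
Write $d_\lambda=\dim W_\lambda$, and let $R$ be the regular representation of $G_M$. Apply Corollary \ref{CS}(1) to the group $G_M$ with $X=W_\lambda^*$, $A=R$ and $B=\C$. The action of $K$ on $X\otimes M$ factors through $G_M$, so
$$F(X)=Z_{M_\lambda},\qquad F(X\otimes R)=d_\lambda Z_M,\qquad F(X\otimes R\otimes R)=|G_M|d_\lambda Z_M .$$
The inequality says that the numbers
$$\epsilon_\lambda=\frac{Z_{M_\lambda}}{Z_M}-q^{2h}\frac{d_\lambda}{|G_M|}$$
are nonnegative. Since $\sum_\lambda d_\lambda\epsilon_\lambda=1-q^{2h}$, each $\epsilon_\lambda$ lies in $[0,1-q^{2h}]$. So does $(1-q^{2h})d_\lambda/|G_M|$, and the quantity to be estimated is the difference of these two numbers.
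\end{proof}

\begin{coro}\label{finitedim}
Let $V$ be a simple vertex operator algebra with convergent character and $G$ a finite automorphism group.

(1) $\qdim_{V^G}V=|G|$, and $\qdim_{V^G}V_\chi=\dim W_\chi$ for all $\chi\in\Irr(G)$.

(2) If $M$ has convergent character, then
$$\qdim_{V^G}M_\lambda=[G:G_M]\,\dim W_\lambda\,\qdim_VM,$$
and each side exists if the other does.
\end{coro}
\begin{proof}
Part (1) is the case $M=V$ of Theorem \ref{finite}. For (2), write $Z_{M_\lambda}/Z_{V^G}$ as the product of $Z_{M_\lambda}/Z_M$, $Z_M/Z_V$ and $Z_V/Z_{V^G}$.
\end{proof}

Part (1) contains \cite[Theorem 6.3]{DJX}, and part (2) contains the formula for quantum dimensions in \cite[Section 4]{DRX}.

\section{Quantum Dimensions and Compact Groups}

From now on $M=V$ and $K=G$, so that $Z_{V_\chi}=F(W_\chi^*)$ and $Z_{V^G}=F(\C)$. The first two subsections prove the following theorem.

\begin{thm}\label{compact}
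Let $V$ be a simple vertex operator algebra and $G$ a compact Lie group of automorphisms acting continuously. Assume one of the following:

(a) $V$ is $C_2$-cofinite;

(b) $V$ is self-dual of CFT type and $\log\dim V_n=O(\sqrt n)$.

\noindent Then $\qdim_{V^G}V_\chi=\dim W_\chi$ for all $\chi\in\Irr(G)$.
\end{thm}

\subsection{A Criterion}

\begin{prop}\label{criterion}
Let $V$ be simple with convergent character, and suppose that
\begin{equation}\label{growth}
\lim_{q\to1^-}(1-q)\log\frac{Z_V(q)}{Z_{V^G}(q)}=0 .
\end{equation}
Then $\lim_{q\to1^-}F(W)/F(\C)=\dim W$ for every $G$-module $W$.
\end{prop}
\begin{proof}
We first prove the upper bound. Let $d=\dim W>0$ and $F_j=F(W^{\otimes j})$. These numbers are positive by Theorem \ref{duality}. Corollary \ref{CS}(1), with $X=W^{\otimes j}$, $A=W$ and $B=\C$, gives $F_{j+1}^2\le q^{-2h}F_jF_{j+2}$ with $h$ independent of $j$. Hence $F_{j+1}/F_j\ge q^{2hj}F_1/F_0$, and
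$$\Big(\frac{F_1}{F_0}\Big)^Nq^{hN(N-1)}\le\frac{F_N}{F_0}\le d^N\frac{Z_V}{Z_{V^G}} .$$
Write $q=e^{-t}$, fix $\epsilon>0$ and take $N=\lceil\epsilon/t\rceil$. Then
$$\log\frac{F_1}{dF_0}\le h\epsilon+\frac t\epsilon\log\frac{Z_V}{Z_{V^G}} .$$
By \eqref{growth}, $\limsup F(W)/F(\C)\le d$.

Since $\Irr(G)$ is countable, every sequence $q\to1^-$ has a subsequence along which $f(X)=\lim F(X)/F(\C)$ exists for all $G$-modules $X$. It suffices to show that $f(X)=\dim X$ for every such limit. We know that $0\le f(X)\le\dim X$ and $f(\C)=1$. Extend $f$ linearly to the real representation ring $R(G)\otimes\R$. Corollary \ref{CS}(1) gives $2f(XAB)\le f(XA^2)+f(XB^2)$. Therefore
\begin{equation}\label{positive}
f(XP^2)\ge0
\end{equation}
for every $G$-module $X$ and every $P=A-B\in R(G)$. By homogeneity and continuity, \eqref{positive} holds for all $P\in R(G)\otimes\R$.

Let $W\cong W^*$ have dimension $d>0$. By \eqref{positive} with $X=\C$ and $X=W$, and by the theorem of Stieltjes on moments, there is a probability measure $\nu$ on $[0,\infty)$ with $f(W^j)=\int x^j\,d\nu$ for all $j$. It is supported in $[0,d]$ because $f(W^j)\le d^j$. Let $m_n=\dim(W^{\otimes2n})^G$. Then $W^{2n}-m_n$ is the class of a $G$-module, so \eqref{positive} gives
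$$\int(x^{2n}-m_n)P(x)^2\,d\nu\ge0$$
for all real polynomials $P$. By the Weierstrass approximation theorem, $x^{2n}\ge m_n$ on the support of $\nu$. But $m_n=\int_G|\chi_W|^{2n}$, so $m_n^{1/2n}\to\max|\chi_W|=d$. Thus $\nu$ is concentrated at $d$, and $f(W)=d$.

For arbitrary $W$, apply this to $W\oplus W^*$. Since $f(W)$ and $f(W^*)$ are both at most $\dim W$, they are both equal to it.
\end{proof}

\subsection{Growth of the Fixed Points}

To verify \eqref{growth} we need a quantitative form of Lemma \ref{density}. The constant $4$ below is essential for the argument. The method in case (a), which moves modes by means of rational functions, is in the spirit of \cite{N} and \cite{GN}.

\begin{prop}\label{effective}
Let $V$ be simple and satisfy (a) or (b). Then $\log\dim V_{\le n}=O(\sqrt n)$. Moreover, there is a constant $C>0$ such that, for all $n\ge1$, the $G$-module $\End(V_{\le n})$ embeds in $V_{\le4n+C\sqrt n}$.
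\end{prop}
\begin{proof}
Assume (a). Choose a finite dimensional graded subspace $U$ with $V=U+C_2(V)$, and a basis of $U$ consisting of homogeneous vectors of weights in $[-\kappa,\kappa]$. By \cite[Theorem 4.7]{L2}, which extends \cite{GN} to all vertex operator algebras, $V$ is spanned by the monomials
$$a=u^{(1)}_{-j_1}\cdots u^{(r)}_{-j_r}\1,\qquad j_1>\cdots>j_r\ge1,$$
with the $u^{(i)}$ in this basis. Put $J=\sum j_i$. Then
\begin{equation}\label{length}
r\le\sqrt{2J},\qquad|\wt a-J|\le(\kappa+1)\sqrt{2J}.
\end{equation}
For given $J$ there are at most $p(J)(\dim U)^{\sqrt{2J}}$ monomials, where $p$ is the partition function. So $\log\dim V_{\le n}=O(\sqrt n)$.

Let $f_j=z^{\lfloor j/2\rfloor}(z-1)^{-j}$ and
$$\tilde a=u^{(1)}[f_{j_1}]_1\cdots u^{(r)}[f_{j_r}]_1\1 .$$
Then $\tilde a$ equals $a$ plus vectors of lower weight. The operator $u[f_j]_0$ involves only $u_m$ with $m\ge\lfloor j/2\rfloor$, and $u[f_j]_\infty$ involves only $u_m$ with $m\le-j/2$. So for $u$ in our basis, both $v\mapsto u[f_j]_0v$ and $v'\mapsto v'\circ u[f_j]_\infty$ lower weights by at least $j/2-\kappa-1$.

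Let $v\in V_{\le n}$ and $v'\in V'_{\le n}$. Applying \eqref{residue} $r$ times writes $\langle v',Y(\tilde a,1)v\rangle$ as a sum of terms $\langle w',w\rangle$ with $w',w$ homogeneous and
$$\wt w'+\wt w\le2n-J/2+(\kappa+1)r .$$
The weights of $V$ are bounded below. In view of \eqref{length}, there is therefore a constant $C$ such that all these terms vanish when $\wt a>4n+C\sqrt n$. In that case $\tilde a$ lies in the kernel of the map $V\to\End(V_{\le n})$ of Lemma \ref{density}. By induction on the weight, $V$ is the sum of this kernel and $V_{\le4n+C\sqrt n}$. So the latter space maps onto $\End(V_{\le n})$, and this surjection of $G$-modules splits.

Now assume (b). The bound on $\dim V_{\le n}$ is clear, and the invariant form gives $\End(V_{\le n})\cong V_{\le n}\otimes V_{\le n}$. It suffices to show that the $G$-map
$$V_{\le n}\otimes V_{\le n}\to V_{\le4n},\qquad u\otimes v\mapsto P_{\le4n}Y(u,1)v,$$
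is injective. Suppose that $\sum_iu^i\otimes v^i$ is a nonzero element of the kernel, where the $u^i$ are homogeneous and linearly independent and the $v^i$ are nonzero. Let $m\le n$ be the largest weight of a $u^i$. For $a\in V_m$ and $v'\in V'_{\le n}$, the series
$$R(z)=\sum_i\langle v',Y(a,z)Y(u^i,1)v^i\rangle$$
is the expansion at $\infty$ of a rational function whose finite poles lie in $\{0,1\}$ \cite{FHL}. Since $V$ has no negative weights, the pole at $0$ has order at most $m+n$, and the pole at $1$ has order at most $2m$. On the other hand, $\sum_iY(u^i,1)v^i$ has only components of weight greater than $4n$. Hence $R(z)=O(z^{-(m+3n+1)})$ at $\infty$. As $3m+n<m+3n+1$, we conclude that $R=0$.

The coefficient of $(z-1)^{-2m}$ in the expansion of $R$ at $1$ is
$$\sum_i\langle v',Y(a_{2m-1}u^i,1)v^i\rangle .$$
Here $a_{2m-1}u^i=0$ if $\wt u^i<m$. By Lemma \ref{pairing} we may choose $a$ so that $a_{2m-1}u^i$ is $\1$ for one index $i$ and $0$ for the others. Then $\langle v',v^i\rangle=0$ for all $v'\in V'_{\le n}$, a contradiction.
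\end{proof}

\begin{prop}\label{samegrowth}
If $V$ is simple and satisfies (a) or (b), then \eqref{growth} holds.
\end{prop}
\begin{proof}
For real $y\ge C+1$ put $N(y)=V_{\le(y-C)^2}$. Proposition \ref{effective} shows that $\End N(y)$ embeds in $N(2y)$. Let $s(y)=\log\dim N(y)$ and $s^G(y)=\log\dim N(y)^G$. Then $s(2y)\ge2s(y)$ and $s(y)=O(y)$. So $2^{-j}s(2^jy)$ increases to a finite limit $\phi(y)$.

By induction on $j\ge1$, the $G$-module $(N(y)\otimes N(y)^*)^{\otimes2^{j-1}}$ embeds in $N(2^jy)$. Hence
$$\dim N(2^jy)^G\ge\int_G|\chi_{N(y)}|^{2^j},$$
which implies $\liminf_j2^{-j}s^G(2^jy)\ge s(y)$. Replacing $y$ by $2^iy$ and letting $i\to\infty$, we may replace $s(y)$ on the right by $\phi(y)$. Thus, for each fixed $y$,
\begin{equation}\label{dyadic}
s(2^jy)-s^G(2^jy)=o(2^j)\qquad(j\to\infty).
\end{equation}

Fix $\epsilon>0$ and a positive integer $p$ with $4^{1/p}<1+\epsilon$. The numbers $y_i=2^{i/p}(C+1)$, $i\ge0$, form $p$ sequences of the kind in \eqref{dyadic}. For every large $n$, some $(y_i-C)^2$ lies in $[n,(1+\epsilon)n]$. Therefore, for all large $n$,
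\begin{equation}\label{compare}
\dim V_{\le n}\le e^{\epsilon\sqrt n}\dim V^G_{\le(1+\epsilon)n}.
\end{equation}

Write $q=e^{-t}$, and choose $D$, independently of $\epsilon$, with $\dim V_{\le n}\le e^{D\sqrt n}$ for $n\ge1$. In the sum
$$Z_V=(1-q)\sum_n(\dim V_{\le n})q^n,$$
the terms with $n>(2D/t)^2$ contribute at most $(1-q)\sum_{n\geq 0} q^{n/2}\le2$. The finitely many $n$ not covered by \eqref{compare} contribute a bounded amount as $t\to0$. For the remaining $n$ we use \eqref{compare} and the inequality $q^x\dim V^G_{\le x}\le Z_{V^G}$ to get
$$(\dim V_{\le n})q^n\le e^{\epsilon\sqrt n+\epsilon tn}Z_{V^G}\le e^{\epsilon(2D+4D^2)/t}Z_{V^G}.$$
There are at most $(2D/t)^2$ such terms, and $Z_{V^G}\ge1$. So
$$\limsup_{t\to0}\,t\log(Z_V/Z_{V^G})\le\epsilon(2D+4D^2).$$
As $\epsilon$ is arbitrary and $Z_V\ge Z_{V^G}$, the result follows.
\end{proof}

The bound in Proposition \ref{effective} shows that $V$ has convergent character. Theorem \ref{compact} now follows from Propositions \ref{criterion} and \ref{samegrowth}.

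\begin{ex}
Case (a) contains \cite[Conjecture 6.7]{DJX}. It also applies to irrational algebras, such as the triplet algebras with the action of $SO(3)$. The growth condition in (b) holds for every strongly finitely generated algebra of CFT type and for all its subalgebras, because ordered monomials in the generators span. So (b) covers the simple affine algebras at all noncritical levels, with any compact group of automorphisms.
\end{ex}

\subsection{A Counterexample}

In contrast with Corollary \ref{finitedim}, convergence of the character is not enough when $G$ is infinite.

\begin{thm}\label{counter}
There exist a simple vertex operator algebra $V$ of CFT type with convergent character, a circle group $G$ of automorphisms, and $\chi\in\Irr(G)$, such that
$$Z_{V_\chi}(q)\ge\tfrac{16}9Z_{V^G}(q),\qquad Z_{V_{\bar\chi}}(q)\le\tfrac9{16}Z_{V^G}(q)$$
for all $q$ close to $1$. In particular \eqref{main} fails.
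\end{thm}
\begin{proof}
The idea is to use infinitely many pairs of fermions whose two members have different weights. We use the $\lambda$-bracket notation of \cite{K}.

\emph{Step 1: the generators.} Let $\mathcal H_c$ be the universal Heisenberg--Virasoro vertex algebra of level zero (cf. \cite{B}). It is generated by a Virasoro element $L$ of central charge $c$ and an element $\theta$ with
$$[L_\lambda\theta]=(\partial+\lambda)\theta+\lambda^2,\qquad[\theta_\lambda\theta]=0 .$$
Let $\mathcal E_j$ be the $bc$-system with odd generators $b^j,c^j$, $[b^j{}_\lambda c^j]=1$, which are primary of weights $j$ and $1-j$. Let $\omega$ be the total Virasoro element of $\mathcal H_c\otimes\mathcal E_1\otimes\cdots\otimes\mathcal E_r$, where $c$ is chosen so that $\omega$ has central charge $0$.

Suppose that $u$ is primary of weight $s$ and $[\theta_\lambda u]=0$. Then $L(1)\partial u=2su$ and $L(1)\theta_{-1}u=2u$, and both $\partial u$ and $\theta_{-1}u$ are killed by $L(n)$ for $n\ge2$. So $\nabla u=\partial u-s\theta_{-1}u$ is primary of weight $s+1$, and it again commutes with $\theta$. Put
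$$\psi_j^+=b^j,\qquad\psi_j^-=\nabla^{3j-1}c^j .$$
These are primary of weights $j$ and $2j$. We have
$$[\psi^+_j{}_\lambda\psi^-_j]=\lambda^{3j-1}+\sum_{l<3j-1}Q_{j,l}\lambda^l,$$
where $Q_{j,l}$ is a differential polynomial in $\theta$ of weight $3j-1-l$. Up to skew-symmetry, all other brackets among $\theta$ and the $\psi_j^\pm$ vanish. Let $A^{(r)}$ be the subalgebra generated by $\omega$, $\theta$ and $\psi_1^\pm,\dots,\psi_r^\pm$.

\emph{Step 2: simplicity.} We degenerate to free fields, a device used for instance in \cite{CL}. Give $\omega$, $\theta$ and $\psi_j^\pm$ the degrees $-1$, $1$ and $0$. Let $\mathcal F^p$ be the span of the vectors $x^1_{n_1}\cdots x^l_{n_l}\1$, where the $x^i$ are generators of total degree at least $p$. The iterate formula gives $u_nv\in\mathcal F^{p+p'}$ for $u\in\mathcal F^p$ and $v\in\mathcal F^{p'}$. Taking the bracket of two generators does not lower the total degree, and it lowers the total weight of the generators involved. By induction on this total weight, $\mathcal F^p$ is spanned by such vectors with all $n_i<0$. So the filtration is finite on each weight space, and $\1\notin\mathcal F^1$.

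In the associated graded algebra, the only nonzero brackets of generators are
$$[\omega_\lambda\theta]=\lambda^2,\qquad[\psi_j^+{}_\lambda\psi_j^-]=\lambda^{3j-1},$$
and those obtained by skew-symmetry. For these brackets each creation operator is paired, by a nonzero scalar, with its own annihilation operator, so the Fock space is irreducible. The associated graded algebra is a nonzero quotient of this Fock space, hence equal to it. It follows that $A^{(r)}$ is freely generated. It is also simple, since the associated graded space of an ideal is an ideal.

A freely generated vertex algebra is determined by the brackets of its generators \cite{DK}, and these do not depend on $r$. So $A^{(r)}$ embeds in $A^{(r+1)}$. The union $A$ is a simple vertex operator superalgebra. It is graded by charge, $A=\bigoplus_{\mu\in\Z}A^\mu$, where $\psi_j^\pm$ has charge $\pm1$. Let $V=\bigoplus_{\mu\in2\Z}A^\mu$ be its even part. For nonzero $v\in V$, the vectors $u_nv$ with $u\in A$ span $A$, so those with $u\in V$ span $V$. Thus $V$ is simple of CFT type. The charge defines a faithful action of a circle $G$ on $V$, with $V^G=A^0$.

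\emph{Step 3: the characters.} Write $Z_\mu=Z_{A^\mu}(q)$. Free generation gives
$$\sum_\mu Z_\mu x^\mu=(1-q)\prod_{l\ge1}\frac{(1+xq^l)^l\,(1+x^{-1}q^l)^{\lfloor l/2\rfloor}}{(1-q^l)^2},$$
which converges for $x>0$ and $0<q<1$. Take $x=3/4$, and let $(p_\mu)$ be the probability distribution proportional to $(Z_\mu x^\mu)$. It is the distribution of a sum of independent variables with values in $\{0,1\}$ or $\{-1,0\}$. Hence the positive sequence $(p_\mu)$ is log-concave.

Put $S=\sum_llq^l/(1+q^l)$, which tends to $\infty$ as $q\to1^-$. We have
$$x\frac{q^l}{1+q^l}\le\frac{xq^l}{1+xq^l}\le\frac{q^l}{1+q^l},\qquad\frac{q^l}{x+q^l}\le\frac1x\,\frac{q^l}{1+q^l}.$$
So the mean is at least $(x-\frac1{2x})S=S/12$, and the variance is at most $2S$. By Chebyshev's inequality $p_0\le288/S$, while some $\mu$ within $2\sqrt S$ of the mean has $p_\mu\ge1/(8\sqrt S+2)$. For large $S$ this $\mu$ satisfies $\mu\ge2$ and $p_\mu>p_0$. Log-concavity then gives $p_2\ge p_0\ge p_{-2}$. These are the required inequalities, with $V_\chi=A^2$ and $V_{\bar\chi}=A^{-2}$.
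\end{proof}

\begin{rem}
This algebra is not self-dual, because $L(1)\theta\ne0$, and it also violates the growth condition in (b). We do not know whether \eqref{main} follows from the growth condition alone, or from self-duality and CFT type alone.
\end{rem}

\section{Quantum Galois Theory}

For a subalgebra $U$ of $V$ we write $[V:U]=\qdim_UV$, as in \cite{DJX}. We denote by $\Gal(V/U)$ the group of automorphisms of $V$ fixing $U$ pointwise. For simple $V$ and finite $G$ we use two known results. The map $H\mapsto V^H$ is a bijection from the subgroups of $G$ to the subalgebras containing $V^G$ \cite{DM}, \cite{HMT}. Also $\Gal(V/V^G)=G$ \cite[Theorem 6.9]{DJX}.

Although \eqref{main} can fail for infinite groups, the formula for degrees always holds.

\begin{thm}\label{galois}
Let $V$ be a simple vertex operator algebra with convergent character, $G$ a compact Lie group of automorphisms acting continuously, and $H$ a closed subgroup.

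(1) $[V^H:V^G]=[G:H]$, whether this index is finite or infinite.

(2) If $G$ is finite, then $H$ is normal in $G$ if and only if $V^G$ is the fixed point algebra of a finite automorphism group of $V^H$. In that case $\Gal(V^H/V^G)\cong G/H$.
\end{thm}
\begin{proof}
(1) Suppose that $[G:H]<\infty$, and let $N=\bigcap_{g\in G}gHg^{-1}$. By Theorem \ref{duality}, $V^N$ is simple and the finite group $G/N$ acts faithfully on it. Corollary \ref{finitedim} gives $[V^N:V^G]=|G/N|$ and $[V^N:V^H]=|H/N|$. Dividing gives the result.

Suppose that $[G:H]=\infty$. By the Peter--Weyl theorem, the set of $\chi$ with $W_\chi^H\ne0$ is infinite. It is also closed under duality. Corollary \ref{CS}(2) gives $Z_{V_\chi}+Z_{V_{\bar\chi}}\ge2q^hZ_{V^G}$, with $h$ depending on $\chi$. Since $V^H=\bigoplus_\chi W_\chi^H\otimes V_\chi$, the lower limit of $Z_{V^H}/Z_{V^G}$ is at least the size of any finite subset of this set that is closed under duality. So the limit is $\infty$.

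(2) With Corollary \ref{finitedim} in hand, we can argue as in \cite[Theorem 6.10]{DJX}. If $H$ is normal, then $G/H$ acts faithfully on the simple algebra $V^H$ with fixed points $V^G$, so it is the Galois group.

Conversely, let $V^G=(V^H)^\Gamma$ with $\Gamma$ finite. Compare the decomposition of $V^H$ under $\Gamma$ with $\bigoplus_\chi W_\chi^H\otimes V_\chi$. If $W_\chi^H\ne0$, then $V_\chi$ is the multiplicity space of an irreducible $\Gamma$-module of dimension $\dim W_\chi^H$. Applying Corollary \ref{finitedim} to $\Gamma$ and to $G$ gives
$$\dim W_\chi^H=\qdim_{V^G}V_\chi=\dim W_\chi .$$
So $V^H$ is stable under $G$. Thus $V^{gHg^{-1}}=V^H$ for all $g\in G$, and $H$ is normal.
\end{proof}

In \cite[Definition 6.8]{DJX}, a Galois extension $V\supset V^G$ is required to satisfy $[V:V^G]\le|G|$. Theorem \ref{galois} shows that this requirement is automatic for simple $V$. To characterize Galois extensions by their degree we need one more result, in which nothing is assumed about the subalgebra.

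\begin{thm}\label{gap}
Let $V$ be simple and self-dual of CFT type, with convergent character. Then every subalgebra $U\ne V$ satisfies
$$\liminf_{q\to1^-}\frac{Z_V(q)}{Z_U(q)}\ge2 .$$
\end{thm}
\begin{proof}
The orthogonal complement $U^\perp$ is a nonzero $U$-submodule of $V$. Choose a nonzero $b\in U^\perp\cap V_h$. Then $h\ge1$, since $\1\in U$. Skew-symmetry gives
\begin{equation}\label{block}
(Y(b,z)u,u')=0\qquad(u,u'\in U).
\end{equation}
By Lemma \ref{pairing} there is $a\in V_h$ with $a_{2h-1}b=\1$. Put $\hat a=a^{\otimes k}$, $\hat b=b^{\otimes k}$ and $p=2kh-1$. Then $\hat a_p\hat b=\1$ in $V^{\otimes k}$, so \eqref{jacobi} with $\mu=0$ and $n=-1$ becomes
\begin{equation}\label{identity}
\id=\sum_{l=0}^p(-1)^l\binom pl\big(\hat a_{p-l}\hat b_{l-1}+\hat b_{p-1-l}\hat a_l\big).
\end{equation}

Let $S\subset V^{\otimes k}$ be the span of the pure tensors with more than $k/2$ factors in $U$, and let $c_n$ be its codimension in weight $n$. Any two such tensors have a common position in which both factors lie in $U$. So \eqref{block} shows that every mode of $\hat b$ maps $S$ into $S^\perp$. A mode of $\hat b$ from weight $n$ to weight $n'$ therefore has rank at most $c_n+c_{n'}$.

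Each of the $4kh$ products in \eqref{identity} contains a mode of $\hat b$ that changes weights by at most $kh$ in absolute value. Restrict \eqref{identity} to weight $n$, compare ranks, multiply by $q^n$ and sum over $n$. This gives
$$Z_V^k\le8kh\,q^{-kh}\sum_nc_nq^n=8kh\,q^{-kh}Z_V^k\sum_{j\le k/2}\binom kj\rho^j(1-\rho)^{k-j},$$
where $\rho=Z_U/Z_V$. If $\rho\ge1/2$, the last sum is at most $(4\rho(1-\rho))^{k/2}$. Letting $k\to\infty$ we get $4\rho(1-\rho)\ge q^{2h}$. So in all cases $\rho\le\frac12\big(1+\sqrt{1-q^{2h}}\big)$, and the theorem follows.
\end{proof}

The constant $2$ is attained by the fixed points of any automorphism of order two.

\begin{coro}\label{equivalent}
Let $V$ be as in Theorem \ref{gap} and $U$ a subalgebra. The following are equivalent:

(1) $U=V^G$ for a finite automorphism group $G$;

(2) $\Gal(V/U)$ is finite and $[V:U]=|\Gal(V/U)|$.
\end{coro}
\begin{proof}
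If (1) holds, then $\Gal(V/U)=G$, and (2) follows from Theorem \ref{galois}. Assume (2) and put $G=\Gal(V/U)$. Then $U\subset V^G$ and $[V:V^G]=|G|=[V:U]$, so $[V^G:U]=1$. The algebra $V^G$ is simple of CFT type, and it is self-dual because $G$ preserves the invariant form. Theorem \ref{gap} applied to $V^G$ gives $U=V^G$.
\end{proof}

\begin{rem}
Corollary \ref{equivalent} confirms the expectation in \cite[Remark 6.11]{DJX} for self-dual algebras of CFT type. The implication from (1) to (2) holds for every simple $V$ with convergent character. We have not proved the converse in that generality.
\end{rem}

\begin{thebibliography}{DNRX}

\bibitem[AB]{AB} V. M. Aricheta and L. Beneish, Moonshine modules and a question of Griess, arXiv:1610.01689.

\bibitem[B]{B} Y. Billig, Representations of the twisted Heisenberg--Virasoro algebra at level zero, \emph{Canad. Math. Bull.} {\bf 46} (2003).

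\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.

\bibitem[CL]{CL} T. Creutzig and A. Linshaw, Trialities of $\mathcal W$-algebras, \emph{Camb. J. Math.} {\bf 10} (2022).

\bibitem[DK]{DK} A. De Sole and V. Kac, Freely generated vertex algebras and non-linear Lie conformal algebras, \emph{Comm. Math. Phys.} {\bf 254} (2005).

\bibitem[DJ]{DJ} C. Dong and C. Jiang, Bimodules associated to vertex operator algebras, \emph{Math. Z.} {\bf 259} (2008).

\bibitem[DJX]{DJX} C. Dong, X. Jiao and F. Xu, Quantum dimensions and quantum Galois theory, \emph{Trans. Amer. Math. Soc.} {\bf 365} (2013), 6441--6469; arXiv:1201.2738.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Compact automorphism groups of vertex operator algebras, \emph{Internat. Math. Res. Notices} (1996); arXiv:q-alg/9608009.

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, \emph{Duke Math. J.} {\bf 86} (1997).

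\bibitem[DNRX]{DNRX} C. Dong, S.-H. Ng, L. Ren and F. Xu, Categorical orbifold theory, arXiv:2611.15630.

\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, \emph{Adv. Math.} {\bf 321} (2017); arXiv:1507.03306.

\bibitem[DGO]{DGO} J. Duncan, M. Griffin and K. Ono, Moonshine, arXiv:1411.6571.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} {\bf 104} (1993).

\bibitem[GN]{GN} M. Gaberdiel and A. Neitzke, Rationality, quasirationality and finite $W$-algebras, \emph{Comm. Math. Phys.} {\bf 238} (2003).

\bibitem[HMT]{HMT} A. Hanaki, M. Miyamoto and D. Tambara, Quantum Galois theory for finite groups, \emph{Duke Math. J.} {\bf 97} (1999).

\bibitem[HO]{HO} D. Harlow and H. Ooguri, A universal formula for the density of states in theories with finite-group symmetry, \emph{Class. Quantum Grav.} {\bf 39} (2022).

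\bibitem[K]{K} V. Kac, \emph{Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem[KLO]{KLO} M. J. Kang, J. Lee and H. Ooguri, Universal formula for the density of states with continuous symmetry, \emph{Phys. Rev. D} {\bf 107} (2023).

\bibitem[L1]{L1} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, \emph{J. Pure Appl. Algebra} {\bf 96} (1994).

\bibitem[L2]{L2} H. Li, Abelianizing vertex algebras, \emph{Comm. Math. Phys.} {\bf 259} (2005); arXiv:math/0409140.

\bibitem[Mc1]{Mc1} R. McRae, On the tensor structure of modules for compact orbifold vertex operator algebras, \emph{Math. Z.} {\bf 296} (2020), 409--452.

\bibitem[Mc2]{Mc2} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, \emph{Comm. Math. Phys.} {\bf 383} (2021).

\bibitem[Mi]{Mi} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, \emph{Comm. Math. Phys.} {\bf 335} (2015).

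\bibitem[N]{N} W. Nahm, Quasi-rational fusion products, \emph{Internat. J. Modern Phys. B} {\bf 8} (1994).

\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[SY]{SY} J. Sun and R. Yang, Regularity of vertex operator algebras and their fixed-point subalgebras, arXiv:2612.16197.

\end{thebibliography}

\end{document}
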